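\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label={(\arabic*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dH}{d_{\mathrm{Haus}}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\st}{\mathrm{star}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\relstr}{\mathrm{relstr}}

\title[RAAGs that split over cyclic subgroups]{A short proof of the quasi-isometry classification of RAAGs that split over cyclic subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

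\begin{document}

\begin{abstract}
Margolis showed that the JSJ tree of cylinders, equipped with relative stretch factors, is a complete quasi-isometry invariant for one-ended right-angled Artin groups whose rigid vertex groups are dovetail. We give a short proof of this theorem. We build the quasi-isometry by applying Hall's marriage theorem to branching trees of parallel geodesics, and we prove invariance of the tree by a separation argument in standard planes.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{right-angled Artin group} (RAAG) $A(\Gamma)$ is generated by the vertices of a finite simplicial graph $\Gamma$, subject to the relations that adjacent vertices commute. The quasi-isometry classification of these groups displays two opposite behaviours. All trees of diameter at least three define quasi-isometric groups \cite{BN}, whereas two RAAGs with finite outer automorphism group are quasi-isometric only if they are isomorphic \cite{BKS,Hua}.

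Margolis \cite{Mar} treated RAAGs in which both behaviours occur, using the JSJ tree of cylinders over two-ended subgroups. He calls two such trees \emph{equivalent} if some isomorphism between them is realised at each vertex by a relative quasi-isometry of vertex groups, and preserves certain numbers called relative stretch factors. Definitions \ref{def:weak} and \ref{def:equiv} make this precise.

\begin{thm}[\cite{Mar}]\label{thm:inv}
Quasi-isometric one-ended RAAGs have equivalent JSJ trees of cylinders.
\end{thm}

His main theorem is a converse. Roughly, a RAAG is \emph{dovetail} if quasi-isometries can stretch its non-rigid standard geodesics by prescribed amounts (Definition \ref{def:dovetail}). Free abelian groups and RAAGs with finite outer automorphism group are examples \cite{Mar}. Write $\mathcal J(\mathcal D)$ for the class of one-ended RAAGs all of whose rigid vertex groups are dovetail.

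\begin{thm}[\cite{Mar}]\label{thm:main}
Let $G,G'\in\mathcal J(\mathcal D)$. Then $G$ is quasi-isometric to $G'$ exactly when their JSJ trees of cylinders are equivalent.
\end{thm}

The original proof uses Papasoglu's invariance theorem for JSJ decompositions \cite{Pap05}, the refinement procedures of Cashen--Martin \cite{CM}, and the invariance of de Rham decompositions. Its core is a calculus of three kinds of moves on free products, adapted from Papasoglu--Whyte \cite{PW}, infinitely many of which must be composed.

We prove both theorems without these tools, and take only definitions from \cite{Mar}. Our outside inputs are Bass--Serre theory, the centraliser of a power of a generator, and Hall's theorem. Clay's JSJ decomposition \cite{Clay} serves only to identify our tree with the JSJ tree of cylinders.

\subsection*{Outline of the proof of Theorem \ref{thm:main}}
The group $A(\Gamma)$ is a tree of \emph{blocks}, glued along the standard geodesics labelled by cut vertices, which we call \emph{lines}. We pair off the blocks of $G$ and $G'$, working outwards from a base line, and choose a quasi-isometry for each pair. The difficulty is that a quasi-isometry of blocks need not induce a bijection of lines, and that corresponding lines may carry different collections of further blocks.

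To overcome this, we arrange the lines in advance into infinite branching trees of parallel lines. In each tree, every relevant kind of block is attached coarsely densely. The union of boundedly many neighbouring trees is again such a tree, so it does not matter that lines fail to correspond bijectively. Any two such trees are quasi-isometric, and Hall's theorem pairs off the attached blocks with bounded error. This one step replaces all three kinds of moves.

Several ingredients have earlier sources. Outward induction along a tree appears in \cite{BN,CM,Mar}, and correcting a local imbalance with branches from deeper levels is the idea of \cite{PW}. Lemma \ref{lem:tree} is a form of the matching argument of Whyte \cite{Why}; see also \cite{Pap95}, and \cite{Cas} for its use on trees of spaces. Colouring by orbits of quasi-isometries is used in \cite{SW}. Lemma \ref{lem:plane} is a planar coarse separation argument in the spirit of \cite{FS}, and Lemma \ref{lem:spread} resembles the thickness arguments of \cite{BGT}. The new point is the arrangement of lines into trees in Section \ref{sec:construct}.

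\subsection*{Organization of the paper}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:jsj} describes the tree of cylinders and shows that quasi-isometries preserve it. Section \ref{sec:trees} contains the matching lemma. Section \ref{sec:stretch} recalls stretch factors and proves Theorem \ref{thm:inv}, and Section \ref{sec:construct} completes the proof of Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Coarse geometry}
We write $N_r(Y)$ for the closed $r$-neighbourhood of $Y$ and $\dH$ for Hausdorff distance. Two maps are \emph{$C$-close} if their values are everywhere within distance $C$. A \emph{$K$-quasi-isometry} has multiplicative and additive constants at most $K$. A bar denotes a coarse inverse.

A \emph{quasi-line} is the image of a quasi-isometric embedding of $\Z$. If one quasi-line lies in the $r$-neighbourhood of another, their Hausdorff distance is bounded in terms of $r$ and their constants, because a quasi-isometric embedding $\Z\to\Z$ is coarsely onto.

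\subsection{RAAGs}
We give $A(\Gamma)$ its standard word metric. It is one-ended when $\Gamma$ is connected with at least two vertices. A \emph{standard coset} is a set $Y=gA(\Delta)$, where $\Delta$ is an induced subgraph. It is a \emph{standard plane} if $\Delta$ is an edge, and a \emph{standard geodesic} with \emph{label} $v$ if $\Delta=\{v\}$. A \emph{$W$-geodesic} is a standard geodesic with label in $W$.

Killing the generators outside $\Delta$ and translating gives a $1$-Lipschitz retraction $\pi_Y\colon A(\Gamma)\to Y$. So $Y$ is an isometric copy of the RAAG $A(\Delta)$. Standard geodesics at finite Hausdorff distance are called \emph{parallel}.

\begin{lem}\label{lem:basic}
Let $l=g\langle v\rangle$ be a standard geodesic.
\begin{enumerate}
\item If $l\subseteq N_r(Y)$ for a standard coset $Y$, then $Y$ contains a standard geodesic with label $v$ within Hausdorff distance $2r$ of $l$.
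\item The standard geodesics parallel to $l$ are the sets $ls$ with $s\in A(\lk(v))$, and $\dH(ls,ls')=d(s,s')$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $\pi_Y$ moves points of $l$ by at most $2r$, and $\pi_Y(l)$ is a point or a standard geodesic with label $v$. This gives (1), so parallel geodesics have the same label. If $h\langle v\rangle$ is parallel to $\langle v\rangle$, then $h^{-1}v^ph=v^q$ for some $p\ne0$ by the pigeonhole principle, and $p=q$ by abelianising. The centraliser of $v^p$ is $A(\st(v))=\langle v\rangle\times A(\lk(v))$ \cite{Ser}, which gives (2).
\end{proof}

\section{The JSJ tree of cylinders of a RAAG}\label{sec:jsj}

Let $G=A(\Gamma)$ and $G'=A(\Gamma')$ be one-ended. A \emph{line} is a standard geodesic labelled by a cut vertex. A \emph{block} is a coset $gA(B)$, where $B$ is a biconnected component of $\Gamma$, that is, a maximal connected subgraph with no cut vertex of its own. Join each block to the lines it contains. The resulting graph $S$ is the Bass--Serre tree of the splitting of $G$ along the cut vertices.

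A \emph{branch} at a line $l$ is the union of the blocks in one component of $S-l$. The blocks and lines through a given point form a subtree of $S$, and every edge of the Cayley graph lies in a block. Hence two branches at $l$ meet exactly in $l$, and every path leaving a branch meets $l$. Since a block has points arbitrarily far from any of its lines, no block lies in a bounded neighbourhood of another.

Suppose that $B$ contains exactly one cut vertex $v$ of $\Gamma$ and that $B\subseteq\st(v)$. Then $A(B)=\langle v\rangle\times A(\Lambda)$ with $\Lambda$ connected. We call the cosets of $A(B)$ \emph{leaf blocks} if $\Lambda$ is a single vertex, and \emph{product blocks} otherwise. All other blocks are \emph{rigid}. If $\Gamma$ has a cut vertex, the rigid blocks are those containing two non-parallel lines. A \emph{piece} is a rigid block or a product block.

A \emph{cylinder} is a parallelism class $c$ of lines. Its union $X_c$ is a coset of $A(\st(v))$. Let $T$ be the graph whose vertices are the cylinders and the rigid blocks, with an edge $(P,c)$ whenever $P$ contains a line of $c$.

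This is the JSJ tree of cylinders. Indeed, if $\Gamma$ has at least three vertices, then by \cite[Theorem B]{Clay} a JSJ decomposition is obtained from $G\backslash S$ by replacing each leaf block with a loop and collapsing redundant edges. Its edge stabilisers are the stabilisers of lines, and these are commensurable exactly when the lines are parallel. Its non-cyclic vertex stabilisers are the stabilisers of pieces. So its tree of cylinders \cite{GL} is $T$. For $G=\Z^2$, the tree is a point by convention.

\begin{defn}\label{def:weak}
Let $W,W'$ be sets of generators of two RAAGs. A quasi-isometry $f$ between them is \emph{relative to $W,W'$} if, for some $C$, it maps each $W$-geodesic within Hausdorff distance $C$ of a $W'$-geodesic, and every $W'$-geodesic arises in this way. It then induces a bijection of parallelism classes. A \emph{relative quasi-isometry} of pieces is one relative to their lines.

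A \emph{relative quasi-isometry} $X_c\to X_{c'}$ is a quasi-isometry together with a bijection $P\mapsto P'$ between the adjacent rigid blocks, with the following property for some $C$. Each line of $c$ in $P$ is mapped within Hausdorff distance $C$ of a line of $c'$ in $P'$, and every line of $c'$ in $P'$ arises in this way.

A \emph{weak equivalence} is an isomorphism $\chi\colon T\to T'$, taking cylinders to cylinders and rigid blocks to rigid blocks, whose action on the edges at each vertex is induced by a relative quasi-isometry of the corresponding spaces.
\end{defn}

\subsection{Invariance of lines and pieces}

\begin{prop}\label{prop:inv}
Let $\Phi\colon G\to G'$ be a quasi-isometry. There is a constant $C$ such that $\Phi$ and $\bar\Phi$ map each line within Hausdorff distance $C$ of a line, and each piece within Hausdorff distance $C$ of a piece.
\end{prop}

In view of Clay's decomposition, this is a case of \cite[Theorem 7.1]{Pap05}, in the form stated in \cite[Section 2.4]{SW}. A reader content to quote that theorem may skip to Corollary \ref{cor:weak}. We give a direct proof.

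There is nothing to prove if neither graph has a cut vertex, so suppose that $\Gamma'$ has one. Then $G'$ has exponential growth, so $\Gamma$ has at least three vertices. Take a line $l'$ of $G'$ and a branch $H'$ at $l'$, and put
\[L=\bar\Phi(l'),\qquad H=\Phi^{-1}(H').\]
A bound is \emph{uniform} if it depends only on $\Phi$ and $\bar\Phi$. For a uniform $r$, every edge with exactly one endpoint in $H$ lies in $N_r(L)$.

Call $Y\subseteq G$ \emph{$D$-one-sided} if $Y\setminus N_D(L)$ is contained in $H$ or in $G\setminus H$. When $Y\setminus N_D(L)$ is non-empty, this defines the \emph{side} of $Y$. The whole group $G$ is not $D$-one-sided for any $D$.

\begin{lem}\label{lem:plane}
There is a uniform $D\ge r$ such that every standard plane $E$ is $D$-one-sided or satisfies $L\subseteq N_D(E)$.
\end{lem}

\begin{proof}
Identify $E$ with $\Z^2\subset\R^2$, and use locally finite chains mod $2$. Let $U$ be the sum of the unit squares centred at the points of $H\cap E$, and let $Z=\partial U$. Each vertex $p$ of $Z$ is a corner of a square centred in $N_r(L)$.

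Write $L=\{x_t\}_{t\in\Z}$, parametrised by $l'$. Choose $h(p)\in\Z$ with $x_{h(p)}$ within $r$ of such a centre, and extend linearly to $h\colon Z\to\R$. Since $L$ is a quasi-line, $h$ is proper and uniformly Lipschitz on edges. After subdividing $Z$, it is simplicial. If $h$ is onto, then $L$ lies in a uniform neighbourhood of $E$.

Otherwise $h_*Z=0$, since the only non-zero $1$-cycle in $\R$ is the whole line. Let $\sigma\colon\R\to\R^2$ be the piecewise linear path with $\sigma(t)=\pi_E(x_t)$ for $t\in\Z$. Then $\sigma h$ moves points of $Z$ a uniformly bounded distance. The straight-line homotopy from $Z$ to $\sigma_*h_*Z=0$ gives a $2$-chain $U'$ with boundary $Z$, supported uniformly near $Z$. The $2$-cycle $U+U'$ is zero or the whole plane. So away from the support of $U'$, either all points of $E$ lie in $H$ or none do.
\end{proof}

\begin{lem}\label{lem:spread}
Let $\Delta\subseteq\Gamma$ be non-empty and connected, and let $\Delta^+$ be spanned by $\Delta$ and its neighbours. Suppose that every $\Delta$-geodesic is $D$-one-sided and is not contained in $N_{D+1}(L)$. Then every coset of $A(\Delta^+)$ is $D$-one-sided.
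\end{lem}

\begin{proof}
Parallel $\Delta$-geodesics $m$ and $ms$ at distance one have the same side: consider the edge from $x$ to $xs$ for some $x\in m\setminus N_{D+1}(L)$. So if $a,b\in\Delta$ are adjacent, all $a$-geodesics in a plane $x\langle a,b\rangle$ have the same side. They cover the plane, so its $b$-geodesics have that side too. As $\Delta$ is connected, all $\Delta$-geodesics through a point $x$ have the same side.

If $s$ is a vertex of $\Delta^+$, then $x$ and $xs$ lie on a common $\Delta$-geodesic, or on two parallel ones at distance one. Hence the side is constant on each coset of $A(\Delta^+)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:inv}]
\emph{Lines.} Let $\Delta$ be spanned by the vertices of valence at least two. It is connected and $\Delta^+=\Gamma$. By Lemma \ref{lem:spread}, some $\Delta$-geodesic $m$ lies in $N_{D+1}(L)$ or fails to be $D$-one-sided. In the second case, take distinct standard planes $E_1,E_2$ containing $m$. Lemma \ref{lem:plane} and the equality $\pi_{E_1}(E_2)=m$ give
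\[L\subseteq N_D(E_1)\cap N_D(E_2)\subseteq N_{3D}(m).\]
In both cases $\dH(L,m)$ is uniformly bounded.

Let $w$ be the label of $m$. By Lemmas \ref{lem:basic}(1) and \ref{lem:plane}, planes not involving $w$ are $D$-one-sided, and geodesics with label other than $w$ lie in no neighbourhood of $L$. So Lemma \ref{lem:spread} gives:
\begin{itemize}
\item[$(*)$] if $\Delta$ is a component of $\Gamma-w$ with at least two vertices, then every coset of $A(\Delta\cup\{w\})$ is $D$-one-sided.
\end{itemize}
As $G$ is not one-sided, $w$ is a cut vertex and $m$ is a line. This proves the claim about lines for $\bar\Phi$. Since $\Gamma$ has a cut vertex, the same argument applies to $\Phi$.

\emph{Pieces.} Let $P=gA(B)$ be a piece. The graph $B-w$ is connected, so it lies in one component of $\Gamma-w$. That component has at least two vertices, since $P$ is not a leaf block. By $(*)$, $P$ is $D$-one-sided for every choice of $l'$ and $H'$.

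So there is a uniform $D'$ such that, for each line $l'$, exactly one branch at $l'$ contains the non-empty set $\Phi(P)\setminus N_{D'}(l')$. Say that $l'$ \emph{points to} its neighbour in $S'$ that lies in this branch. Any point of $\Phi(P)$ in another branch at $l'$ lies in $N_{D'}(l')$.

Start at a block containing some $y\in\Phi(P)$. Whenever a line of the current block points to a different block, move to that block. This path in $S'$ never backtracks, so every line it crosses comes within $D'$ of $y$. There are finitely many such lines. The path therefore stops at a block $P'$ to which all lines of $P'$ point, and then $\Phi(P)\subseteq N_{D'}(P')$.

Suppose that $P'$ is a leaf block. Then $P$ has quadratic growth, so $B$ is an edge joining two cut vertices. By the first part and Lemma \ref{lem:basic}(1), $P'$ contains two non-parallel lines, a contradiction. So $P'$ is a piece, and in the same way $\bar\Phi(P')$ lies in a uniform neighbourhood of a block. That block has $P$ in a bounded neighbourhood, so it equals $P$. Hence $\dH(\Phi(P),P')$ is uniformly bounded.
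\end{proof}

\begin{cor}\label{cor:weak}
A quasi-isometry $\Phi\colon G\to G'$ is close on each piece to a relative quasi-isometry onto a piece, and it induces a weak equivalence $\Phi_*\colon T\to T'$.
\end{cor}

\begin{proof}
Proposition \ref{prop:inv} gives bijections $c\mapsto c'$ of cylinders and $P\mapsto P'$ of pieces. By Lemma \ref{lem:basic}(1), $\Phi$ maps each line of $P$ uniformly near a line of $P'$, and likewise for $\bar\Phi$. So $\pi_{P'}\Phi|_P$ is a relative quasi-isometry, and rigid blocks and adjacency are preserved. Since $X_c$ is the union of the lines of $c$, the map $\pi_{X_{c'}}\Phi|_{X_c}$ is a relative quasi-isometry too.
\end{proof}

\begin{cor}\label{cor:product}
Let $\psi\colon X_c\to X_{c'}$ be a relative quasi-isometry. If $X_c$ contains a product block $P\cong\Z\times A(\Lambda)$ with lines in $c$, then $X_{c'}$ contains a product block $\Z\times A(\Lambda')$ with lines in $c'$ such that $A(\Lambda')$ is quasi-isometric to $A(\Lambda)$.
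\end{cor}

\begin{proof}
The space $X_c$ is itself a one-ended RAAG, and $P$ is one of its pieces. By Corollary \ref{cor:weak}, $\psi|_P$ is close to a relative quasi-isometry onto a piece $Q\cong\Z\times A(\Lambda')$ of $X_{c'}$. Passing to the sets of lines with the Hausdorff metric gives a quasi-isometry $A(\Lambda)\to A(\Lambda')$.

Now $Q$ lies in a block $P'$ of $G'$. If $P'$ were rigid, then $P'\cap X_{c'}$ would be at finite Hausdorff distance from $\psi(P_1\cap X_c)$ for a rigid block $P_1$. Then $P$ would lie in a neighbourhood of $P_1$, which is impossible. So $P'$ is not rigid, and $P'=Q$.
\end{proof}

\section{Quasi-isometries of marked trees}\label{sec:trees}

Let $F$ be a rooted tree in which every vertex has between $2$ and $N$ children. A \emph{marking} of $F$ is a map $p\colon Z\to VF$ which is at most $N$-to-one, such that every vertex is in the image or has a child in the image.

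\begin{lem}\label{lem:tree}
For each $N$ there is an $M$ with the following property. For any two such trees there is a root-preserving $M$-quasi-isometry $h\colon F\to F'$ such that, for all markings $p\colon Z\to VF$ and $p'\colon Z'\to VF'$, some bijection $\beta\colon Z\to Z'$ satisfies $d(hp(z),p'\beta(z))\le M$ for all $z\in Z$.
\end{lem}

\begin{proof}
Replace the edges from each vertex to its $j$ children by a finite binary tree with $j$ leaves. This turns both $F$ and $F'$ into the infinite rooted binary tree, by quasi-isometries whose constants depend only on $N$, and so defines $h$. Regard $p$ and $p'$ as maps to the binary tree. Their images are $R$-dense, where $R=2N$.

Choose $k$ with $2^k\ge3^{R+1}N$, and join $z\in Z$ to $z'\in Z'$ when $d(p(z),p'(z'))\le k+R$. For finite $Y\subseteq Z$, the set $p(Y)$ has at least $2^k|Y|/N$ descendants exactly $k$ generations below it. Each is within $R$ of $p'(Z')$, and an $R$-ball has at most $3^{R+1}$ vertices. So $Y$ has at least $|Y|$ neighbours. The same holds for finite subsets of $Z'$.

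In a locally finite bipartite graph, this condition on one vertex class gives a matching covering that class, by Hall's theorem \cite{Hall}. The Schr\"oder--Bernstein argument combines the two matchings into a perfect matching $\beta$.
\end{proof}

\section{Relative stretch factors}\label{sec:stretch}

The notions in this section come from \cite{Mar}, which builds on \cite{CM}.

\subsection{Rigid geodesics}
A \emph{homothety} of ratio $r\in\mathbb Q_{>0}$ between standard geodesics is a map $gv^n\mapsto g'w^{\pm\lfloor rn\rfloor}$, with a fixed sign. A quasi-isometry $f$ has \emph{stretch factor} $r$ on $l$, with \emph{error} $C$, if $f|_l$ is $C$-close to such a map. Stretch factors multiply under composition and agree on parallel geodesics.

A \emph{based quasi-isometry} $(Y,l)\to(Y',l')$ is a quasi-isometry of RAAGs taking $l$ to within finite Hausdorff distance of the standard geodesic $l'$. We call $l$ an \emph{$\cR$-geodesic} of $Y$ if, for each $(Y',l')$, all based quasi-isometries $(Y,l)\to(Y',l')$ have a stretch factor on $l$, and it is the same for all of them. Otherwise $l$ is an \emph{$\cF$-geodesic}. By multiplicativity, based quasi-isometries preserve this distinction.

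An edge $e=(P,c)$ of $T$ is an \emph{$\cR$-edge} if a line $l\subseteq P$ of $c$ is an $\cR$-geodesic of $P$. Fix one representative of each based quasi-isometry class, and let $\str(e)$ be the stretch factor of a based quasi-isometry from $(P,l)$ to its representative. If $e'$ is the edge defined by $(P',l')$, then
\begin{equation}\label{eq:str}
\text{every based quasi-isometry $(P,l)\to(P',l')$ has stretch factor }\frac{\str(e)}{\str(e')}.
\end{equation}

Let $\mu(c)$ be the least value of $\str$ on the $\cR$-edges at $c$, or $1$ if there are none. Put $\relstr(e)=\str(e)/\mu(c)$. These quantities are $G$-invariant, so they take finitely many values. We write $\mu(l)=\mu(c)$ for $l\in c$; this depends only on the label of $l$.

\begin{defn}\label{def:equiv}
An \emph{equivalence} is a weak equivalence that preserves $\relstr$ on $\cR$-edges.
\end{defn}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
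Let $\Phi$ be a quasi-isometry. The weak equivalence $\Phi_*$ of Corollary \ref{cor:weak} preserves $\cR$-edges. Suppose that $c$ has an $\cR$-edge. By \eqref{eq:str}, $\Phi$ has a stretch factor $r$ on the lines of $c$, and $\str(e)=r\,\str(\Phi_*e)$ for every $\cR$-edge $e$ at $c$. Taking minima gives $\mu(c)=r\,\mu(\Phi_*c)$. Hence $\relstr(e)=\relstr(\Phi_*e)$.
\end{proof}

\begin{rem}
Definition \ref{def:equiv} is the one in the introduction of \cite{Mar}. Later in that paper, realisation by relative quasi-isometries is tracked by refining decorations of $T$. This requirement cannot be dropped. Attach leaves to three vertices of a pentagon and triangles to the other two. Whether or not those two are adjacent, one obtains the same tree labelled by vertex types, relative quasi-isometry classes and $\relstr$. Only in the adjacent case are there distinct cylinders $c_1,c_2$, both having product blocks, with a line of $c_1$ in a neighbourhood of $X_{c_2}$. By Corollary \ref{cor:weak}, the two groups are not quasi-isometric.
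\end{rem}

\subsection{Dovetail RAAGs}
A \emph{decoration} of a set $W$ of generators is a map $\delta\colon W\to\mathcal O$ to some set. Equivalently, it is a group-invariant labelling of the parallelism classes of $W$-geodesics.

\begin{defn}\label{def:dovetail}
A RAAG $Y$ is \emph{dovetail} if the following holds. Let $f\colon(Y,l)\to(Y',l')$ be a based quasi-isometry that is relative to sets $W,W'$ and preserves decorations $\delta,\delta'$ of them. Let $\lambda\colon\mathcal O\to\mathbb Q_{>0}$ be a function. Then there are a constant $C$ and a quasi-isometry $g$, with all the properties just listed for $f$, such that:
\begin{enumerate}
\item $g$ has a stretch factor with error $C$ on every $W$-geodesic;
\item on each $\cF$-geodesic with label $v\in W$, this factor is $\lambda(\delta(v))$.
\end{enumerate}
\end{defn}

\section{Constructing the quasi-isometry}\label{sec:construct}

Let $G,G'\in\mathcal J(\mathcal D)$ have equivalent trees $T,T'$. If the trees are points, their vertex spaces are $G$ and $G'$, which are therefore quasi-isometric. So assume that they are not points. Then every line lies in a rigid block. In particular, the pieces cover $G$ and $G'$.

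\subsection*{Maps between pieces}
The equivalences among $T$ and $T'$, including self-equivalences, form a groupoid containing the actions of $G$ and $G'$. Call two lines \emph{alike} if their cylinders lie in the same orbit of this groupoid.

Let $P$ be a piece containing a line $l\in c$. If $P$ is rigid, the \emph{colour} of $(P,l)$ is the orbit of the edge $(P,c)$. If $P\cong\Z\times A(\Lambda)$ is a product block, the colour is the quasi-isometry class of $A(\Lambda)$. In either case we say that $c$ \emph{carries} this colour. The colour depends only on the biconnected component defining $P$ and the label of $l$. Cylinders in the same orbit carry the same colours; for product blocks this is Corollary \ref{cor:product}.

An \emph{alignment} is a homothety $l\to l'$ of ratio $\mu(l)/\mu(l')$ between alike lines. Only finitely many ratios occur. A map \emph{$K$-aligns} $l$ with $l'$ if it is $K$-close on $l$ to an alignment $l\to l'$. A $K$-quasi-isometry of pieces $P\to P'$ is \emph{$K$-admissible} if it $K$-aligns every line of $P$ with some line of $P'$, and every line of $P'$ arises in this way.

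\begin{lem}\label{lem:admissible}
There is a constant $K$ with the following property. Suppose that $(P,l)$ in $G$ and $(P',l')$ in $G'$ have the same colour, and that $\alpha\colon l\to l'$ is an alignment. Then some $K$-admissible map $P\to P'$ is $K$-close to $\alpha$ on $l$.
\end{lem}

\begin{proof}
Up to left translations there are finitely many triples $(P,P',\alpha)$. So it suffices to find, for each of them, an admissible map at finite distance from $\alpha$ on $l$. For product blocks, take the product of $\alpha$ with a quasi-isometry $A(\Lambda)\to A(\Lambda')$.

Suppose that $P$ and $P'$ are rigid. Some equivalence takes the edge defined by $(P,l)$ to the edge defined by $(P',l')$. It provides a based relative quasi-isometry $f\colon(P,l)\to(P',l')$ that preserves the colours of lines. We apply the dovetail property three times, and obtain based relative quasi-isometries as follows.
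\begin{itemize}
\item From the identity of $(P,l)$, decorated by labels, we get a label-preserving map $g_1$ with stretch factor $\mu(k)$ on each $\cF$-line $k$.
\item From $f$, decorated by colours, we get a colour-preserving map $g_2$ with stretch factor $1$ on each $\cF$-line.
\item From the identity of $(P',l')$, decorated by labels, we get a label-preserving map $g_3$ with stretch factor $1/\mu(k')$ on each $\cF$-line $k'$.
\end{itemize}

The composite $g=g_3g_2g_1$ preserves colours and has a stretch factor on every line, with bounded error. Suppose that it maps $k$ near $k'$. These lines are alike. If $k$ is an $\cF$-line, the stretch factor is $\mu(k)/\mu(k')$ by construction. If $k$ is an $\cR$-line, the same value follows from \eqref{eq:str}, because edges of the same colour have the same $\relstr$. So $g$ is admissible.

Finally, $g|_l$ is at finite distance from $\alpha$ or from $\alpha$ followed by a reflection of $l'$. In the second case, compose $g$ with the label-preserving isometry of $P'$ induced by inverting the generator that labels $l'$. (This flip is also used in \cite{Mar}.)
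\end{proof}

\subsection*{Trees of parallel lines}
Choose alike lines $l_0\subseteq G$ and $l_0'\subseteq G'$. We describe a construction in $G$, and carry it out in $G'$ as well.

Root $S$ at $l_0$. Each block $P$ has a line $l_P$ nearest the root, and we say that $P$ is \emph{attached} to $l_P$. Choose a generator $s=s_P$ of $P$ adjacent to the label of $l_P$.
\begin{itemize}
\item If $P$ is a piece, declare $l_Ps$ and $l_Ps^{-1}$ to be \emph{children} of $l_P$. Call the lines of $P$ other than these three its \emph{exits}.
\item If $P$ is a leaf block, declare $l_Ps^{\pm(i+1)}$ to be a \emph{child} of $l_Ps^{\pm i}$ for each $i\ge0$.
\end{itemize}

Every line other than $l_0$ lies in exactly one block that is not attached to it. So it is either an exit of exactly one piece or a child of exactly one line. The lines are thus partitioned into rooted trees $F_m$, whose roots $m$ are $l_0$ and the exits. Adjacent lines of $F_m$ are parallel at distance one. Let $n$ bound the number of vertices of $\Gamma$ and $\Gamma'$.

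\begin{lem}\label{lem:dense}
Every line $l$ has between $2$ and $2n$ children, and at most $n$ pieces are attached to it. Each colour carried by its cylinder is the colour of $(P,l_P)$ for some piece $P$ attached to $l$ or to a child of $l$.
\end{lem}

\begin{proof}
The line $l$ lies in one block for each biconnected component containing its label, so in between $2$ and $n$ blocks. All but at most one of these are attached to $l$. This gives the bounds, and it gives every colour except possibly that of the exceptional block.

Suppose that this block is a piece, a coset of $A(B)$. A child of $l$ then comes from a block defined by a different component. Hence the coset of $A(B)$ containing that child is attached to it.
\end{proof}

\begin{lem}\label{lem:cells}
There is a constant $D\ge1$ with the following property. For any $K$-admissible map $\phi\colon P\to P'$, there are partitions $\{A_i\}_{i\in I}$ and $\{A_i'\}_{i\in I}$ of the exits of $P$ and $P'$, and lines $m_i\in A_i$ and $m_i'\in A_i'$, such that:
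\begin{enumerate}
\item $\phi$ $D$-aligns $m_i$ with $m_i'$;
\item the lines of $A_i$ are within Hausdorff distance $D$ of $m_i$, and those of $A_i'$ are within Hausdorff distance $D$ of $m_i'$.
\end{enumerate}
\end{lem}

\begin{proof}
Each of the three lines of $P$ that are not exits is within Hausdorff distance $2$ of an exit $l_Ps_P^{\pm2}$, and similarly in $P'$. Join an exit of $P$ to an exit of $P'$ when $\phi$ $K_1$-aligns them. For a suitable $K_1$, independent of $\phi$, this bipartite graph has no isolated vertex.

Take a maximal matching $\{(m_i,m_i')\}_{i\in I}$. Every unmatched exit has a matched neighbour; assign it to one. Let $A_i$ consist of $m_i$ and the exits assigned to $m_i'$, and define $A_i'$ symmetrically. Exits with a common neighbour are at Hausdorff distance bounded independently of $\phi$.
\end{proof}

\subsection*{Combining the maps}

\begin{proof}[Proof of Theorem \ref{thm:main}]
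One direction is Theorem \ref{thm:inv}. For the other, we use the notation above.

A \emph{seed} consists of an alignment $\alpha\colon m\to m'$, a set $A\ni m$ of roots within Hausdorff distance $D$ of $m$, and a set $A'\ni m'$ of roots within Hausdorff distance $D$ of $m'$. The first seed is any alignment $l_0\to l_0'$, with $A=\{l_0\}$ and $A'=\{l_0'\}$. We process each seed in three steps.

\emph{Step 1.} Join the trees $F_a$, for $a\in A$, into one tree $F$ by making each $a\ne m$ a child of $m$. Form $F'$ from $A'$ in the same way. The sizes of $A$ and $A'$ are bounded in terms of $D$. So, by Lemma \ref{lem:dense}, both trees satisfy the hypothesis of Lemma \ref{lem:tree} for a fixed $N$.

The cylinders of $m$ and $m'$ carry the same colours. For each of these colours, the map $P\mapsto l_P$ on attached pieces of that colour is a marking. Lemma \ref{lem:tree} therefore gives an $M$-quasi-isometry $h\colon F\to F'$ with $h(m)=m'$. It also gives a colour-preserving bijection $P\mapsto P'$, from the pieces attached to $F$ to those attached to $F'$, such that $h(l_P)$ is within $M$ of $l_{P'}$ in $F'$.

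\emph{Step 2.} Lines of $F$ and $F'$ have the form $l=ms$ and $l'=m's'$, as in Lemma \ref{lem:basic}(2). Define an alignment
\[\alpha[l,l']\colon l\to l',\qquad xs\mapsto\alpha(x)s'\quad(x\in m).\]
For each line $l$ of $F$, put $\theta_l=\alpha[l,h(l)]$. For each piece $P$ attached to $F$, use Lemma \ref{lem:admissible} to choose a $K$-admissible map $\phi_P\colon P\to P'$ that is $K$-close to $\alpha[l_P,l_{P'}]$ on $l_P$.

\emph{Step 3.} Apply Lemma \ref{lem:cells} to each $\phi_P$. This gives new seeds $(\alpha_i,A_i,A_i')$, where $\alpha_i\colon m_i\to m_i'$ is $D$-close to $\phi_P|_{m_i}$.

By induction on distance from the roots of $S$ and $S'$, every line and every piece of $G$ and $G'$ is treated exactly once. In particular, $P\mapsto P'$ is a bijection between all the pieces. The constants $K,D,N,M$ were fixed in that order, and they do not depend on the seed. Write $\approx$ for equality up to an error bounded independently of the points, lines and pieces concerned.

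Suppose that $l$ and $ls$ are adjacent in one of the trees $F$. Then
\begin{equation}\label{eq:adjacent}
\theta_l(x)\approx\theta_{ls}(xs)\qquad\text{for all }x\in l.
\end{equation}
Indeed, the distance between these points is $\dH(h(l),h(ls))$. This is at most $2MD$, since edges of $F'$ join lines at Hausdorff distance at most $D$.

Next, for every line $l$ in a piece $P$,
\begin{equation}\label{eq:agree}
\theta_l(x)\approx\phi_P(x)\qquad\text{for all }x\in l.
\end{equation}
For $l=l_P$, this holds by Step 2, since $h(l_P)$ is near $l_{P'}$. For $l=m_i$, it holds by Step 3, since $\theta_{m_i}=\alpha_i$. Every other line of $P$ is a child of $l_P$ or of some $m_i$ in the tree where it is treated. For such a line, \eqref{eq:agree} follows from \eqref{eq:adjacent}, because $\phi_P$ is a $K$-quasi-isometry.

Any two lines through a point $x\in G$ are joined by a chain of at most $n$ lines through $x$, in which consecutive lines lie in a common rigid block. By \eqref{eq:agree}, the points $\theta_l(x)$ and $\phi_P(x)$, for all lines $l$ and pieces $P$ containing $x$, are therefore within a bounded distance of one another. Let $\Phi(x)$ be one of them.

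An edge of the Cayley graph either lies in a piece or joins two adjacent lines of a leaf block. Its endpoints have images at bounded distance, by the choice of $\phi_P$ in the first case and by \eqref{eq:adjacent} in the second. So $\Phi$ is coarse Lipschitz.

The data are symmetric in $G$ and $G'$, up to bounded error, once we replace $h$, $\alpha$ and $\phi_P$ by coarse inverses. The same argument gives a coarse Lipschitz map $\Psi\colon G'\to G$ with $\Psi\approx\bar\phi_P$ on each piece $P'$. Since the pieces cover both groups, $\Psi\Phi\approx\mathrm{id}_G$ and $\Phi\Psi\approx\mathrm{id}_{G'}$. Hence $\Phi$ is a quasi-isometry.
\end{proof}

\end{document}
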